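# Algebraic Decay of Persistence in the Diluted Ising Ferromagnet in Two Dimensions at Zero Temperature

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The residual persistence, $r(t)=P(t)-P(\infty)$, of the bond-diluted Ising ferromagnet on the square lattice is studied analytically at zero temperature. Simulations at bond concentrations $p\le 1/2$ have been taken to show that $r(t)$ decays exponentially. We prove instead that it lies between two *inverse powers* of $t$ for all $0<p\le 1/2$, including the percolation threshold. The lower bound holds for every $0<p<1$, so the decay is neither exponential nor stretched-exponential at any such dilution. The exponents are non-universal: they grow like $\ln(1/p)$ as $p\to0$ and *vanish* as $p\to1$. The lower bound comes from rare regions in which zero-energy flips create an entropic barrier.

---

The persistence probability, $P(t)$, of a spin system quenched to zero temperature is the probability that a given spin has not flipped by time $t$. In the pure $2d$ Ising ferromagnet, simulations give $P(t)\sim t^{-\theta}$ with $\theta\approx0.22$ [1,2]. Disorder typically causes 'blocking', $P(\infty)>0$, and the quantity of interest becomes

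$$r(t)=P(t)-P(\infty).\tag{1}$$

Newman and Stein [3] gave examples with blocking in which $r(t)$ decays exponentially. Jain [4], who writes $p(t)$ for $r(t)$, asked whether blocking always implies such decay. From simulations of the bond-diluted square lattice he concluded that

$$r(t)\sim e^{-\kappa t}\qquad(0<p\le 1/2),\tag{2}$$

whereas at weak dilution he had found a logarithmic regime [5]. Later simulations reported exponential decay on a Voronoi–Delaunay lattice [6] and algebraic decay in the $\pm J$ model [7]. It has been proved that discrete disorder in $2d$ produces both spins which flip finitely often and spins which flip forever [8]. To our knowledge, Eqn. (2) has remained the accepted description of strong dilution, and no decay rate has been proved for this model.

In this paper we show that Eqn. (2) fails at large times and replace it by two-sided power-law bounds. We balance the probability of a rare region against its lifetime, as in the theory of the Griffiths phase at positive temperature [9]. Slow entropic relaxation at zero temperature was described by Olejarz, Krapivsky and Redner [10] for the pure $3d$ model. Rouquier, Regnault and Thierry [11] found exponentially slow convergence of the closely related stochastic minority rule on specially built trees. What we need here are regions of the diluted square lattice whose entropic barrier is proportional to their cost in log-probability.

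We take the Hamiltonian

$$H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j\tag{3}$$

on the infinite square lattice. The $J_{ij}$ are independent, equal to 1 with probability $p$ and to 0 otherwise. A bond with $J_{ij}=1$ is called a *link*. The initial spins are independent and equal to $\pm1$ with probability $1/2$.

Let $h_i=\sum_jJ_{ij}S_j$. Spin $i$ flips at rate $1$, $1/2$ or $0$ according as $S_ih_i$ is negative, zero or positive. This is the rule of [4] in continuous time. If $T$ is the time of the first flip at a given site $o$, then

$$r(t)=\Pr(t<T<\infty),\tag{4}$$

where the probability is over bonds, initial spins and dynamics. Define

$$\theta_-(p)=\liminf_{t\to\infty}\frac{-\ln r(t)}{\ln t},\qquad \theta_+(p)=\limsup_{t\to\infty}\frac{-\ln r(t)}{\ln t}.\tag{5}$$

Eqn. (2) would make both exponents infinite.

**Theorem.**

*(a) For every $0<p<1$ and every integer $k\ge2$,*

$$\theta_+(p)\le\frac{(k+4)\ln\frac1p+(k+1)\ln\frac1{1-p}+2\ln2}{\ln k}.\tag{6}$$

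*(b) There is a constant $\theta_0>0$ such that, for $0<p\le\frac12+2^{-50}$,*

$$\theta_-(p)\ge\max\Big\{\theta_0,\ \log_2\frac1{8p}\Big\}.\tag{7}$$

*(c) $\theta_+(p)\to0$ as $p\to1$.*

Some values are listed in Table 1. Taking $k=6$, we see that both exponents lie between $1.44\ln(1/p)$ and $5.59\ln(1/p)$ for sufficiently small $p$.

We begin with some tools. Attach to each site four independent Poisson processes of *marks*, each of rate $1/2$. The two kinds of raising mark set $S_i=+1$ if $h_i\ge0$ and if $h_i>0$, respectively. The two kinds of lowering mark set $S_i=-1$ if $h_i\le0$ and if $h_i<0$. This is a standard construction of the dynamics, in which a spin at a finite time depends almost surely on only finitely many marks and initial spins.

Every mark preserves the sitewise order of configurations. Hence raising a spin, adding a raising mark or deleting a lowering mark can only raise all later configurations. We refer to this as *monotonicity*. Events preserved by these three operations are positively correlated, by the Harris inequality [12].

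A set of sites is *self-supporting* if each of its sites has more links inside the set than leaving it. Once its spins agree, none of them flips again, and we call the set *frozen*.

We also use a standard fact about random walks.

**Lemma 1.** *Let a walk cross each edge of a connected graph with $Z$ vertices at rate $1/2$, and let $\tau_b$ be the hitting time of $b$. Then $E_a\tau_b\le2Z\,\mathrm{dist}(a,b)$. If $a$ is the only neighbour of $b$, then $E_a\tau_b=2(Z-1)$.*

*Proof.* The function $f(x)=E_x\tau_b$ satisfies $\frac12\sum_{y\sim x}[f(y)-f(x)]=-1$ for $x\ne b$. The left side sums to zero over all $x$, so $\sum_{a\sim b}f(a)=2(Z-1)$. This proves the second claim, and the first for neighbours. Adding along a shortest path gives the general case. ∎

We now describe the slow regions. A *trap* consists of the site $o$ and disjoint finite sets $Q,F^+,F^-$ not containing $o$. The sets $F^\pm$ are self-supporting, and $o$ has exactly one link, to a site $z\in Q$. The links touching $Q$ are oriented, without directed cycles, so that:

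1. every site of $Q$ has equally many incoming and outgoing links;
2. links entering $Q$ come from $F^+$, and links leaving $Q$ end in $F^-$ or at $o$;
3. from every site of $Q$ there is a directed path in $Q$ to $z$.

A subset $I\subset Q$ is an *ideal* if no link points from $Q\setminus I$ into $I$. Let $Z$ be the number of ideals.

**Lemma 2.** *Consider a trap with $Z\ge4$. Suppose that at time $s$ the set $F^+$ is all plus and $F^-$ is all minus, and that $S_o=-1$ throughout $[0,s]$. Then, conditionally on any such history,*

$$\Pr(s+Z<T<\infty)\ge\frac1{12|Q|}.\tag{8}$$

*Moreover, every spin of the trap almost surely flips only finitely often.*

*Proof.* After time $s$ the sets $F^\pm$ are frozen, so the spins in $Q\cup\{o\}$ form a finite Markov chain. From any state, raise the minus spins of $Q$ in an order compatible with the orientation, and then raise $o$. Each flip is allowed, because all incoming neighbours are already plus. The resulting all-plus state is absorbing, since each site of $Q$ also has an outgoing plus neighbour. It is therefore reached almost surely. This proves the last claim and shows that $T<\infty$.

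Next suppose that $S_o=-1$ and that the plus sites of $Q$ form an ideal $I$. A site $x\in I$ has all its incoming neighbours plus. Thus $h_x\ge0$, with equality exactly when $I\setminus\{x\}$ is an ideal. A site $x\in Q\setminus I$ has all its outgoing neighbours minus. Thus $h_x\le0$, with equality exactly when $I\cup\{x\}$ is an ideal.

Until $o$ flips, $I$ therefore performs the walk of Lemma 1 on the set of ideals. Every ideal is within distance $|Q|$ of the full ideal $Q$. By condition 3, $Q$ is the only ideal containing $z$. Its only neighbour is $Q'=Q\setminus\{z\}$, and $o$ can flip only when $I=Q$.

By monotonicity, raising all of $Q$ at time $s$ can only bring $T$ forward, so we may start from $I=Q$. The possible flips are then $o$, at rate 1, and $z$, at rate $1/2$. With probability $1/3$ the walk moves to $Q'$ before $o$ flips. Lemma 1 and the Markov property at time $Z$ give

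$$2(Z-1)=E_{Q'}\tau_Q\le Z+2Z|Q|\,\Pr\nolimits_{Q'}(\tau_Q>Z).$$

Since $Z\ge4$, the last probability is at least $1/(4|Q|)$, and Eqn. (8) follows. ∎

*Proof of (a).* We use a comb with $n\ge2$ teeth. With intervals denoting sets of integers, put

$$Q=[1,n]\times[0,k-1],\qquad o=(n+1,0),$$
$$F^+=[0,n+1]\times\{k\},\qquad F^-=[0,n+1]\times\{-1\}.$$

The links are:

- the horizontal bonds within $F^+$ and within $F^-$;
- the horizontal bonds from $(1,0)$ to $o$;
- the vertical bonds of columns $1,\dots,n$ between heights $-1$ and $k$, except the one joining $(1,0)$ to $(1,-1)$.

All other bonds touching $[0,n+1]\times[-1,k]$ are absent. This prescribes $(k+4)n+1$ links and $(k+1)n+5k+11$ absent bonds.

Orient the links downwards and to the right. The sites $(x,0)$ with $2\le x\le n$ have two incoming and two outgoing links, and the other sites of $Q$ have one of each. The end sites of $F^\pm$ have a single link, which is internal. Their other sites have two internal links and at most one external link. We therefore have a trap, with $z=(n,0)$.

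Leaving the bottom row of $Q$ empty, we may fill each column from the top to any of $k$ depths. Hence $Z\ge k^n$. Prescribe the $2n+5$ initial spins of $F^+$, $F^-$ and $o$, and apply Lemma 2 with $s=0$. For $t\le k^n$ we obtain

$$r(t)\ge\frac{p^{(k+4)n+1}\,(1-p)^{(k+1)n+5k+11}\,2^{-2n-5}}{12kn}.\tag{9}$$

Choosing $n=\lceil\ln t/\ln k\rceil$ gives Eqn. (6). ∎

We turn to the upper bound on $r(t)$. The first step is that a region of $n$ spins, shielded from the rest of the lattice, has a lifetime at most exponential in $n$.

**Lemma 3.** *Fix the bonds and the initial spins. Suppose that $o\in C$, that $|C|\le n$, and that every site outside $C$ which is linked to $C$ belongs to a set frozen at time 0. Then*

$$\Pr(t<T<\infty)\le2^{\,1-t/(2M_n)},\qquad M_n=30n^32^n.\tag{10}$$

*Proof.* By symmetry take $S_o(0)=-1$. Call a configuration of $C$ *live* if $S_o=-1$ and some sequence of allowed flips reverses $S_o$. Let $\rho$ be the first time at which the configuration is not live. If $T<\infty$, then $\rho=T$.

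From a live configuration, $S_o$ can be reversed in at most $n$ flips. To see this, take any sequence which reverses it and keep only the first flip of each spin that starts at $-1$. By induction, the new configuration dominates the old one at every stage. Each retained flip is therefore still allowed.

Call a flip *decisive* if it lowers the energy or reverses $S_o$. All other allowed flips have rate $1/2$, are reversible, and preserve liveness. Until the next decisive flip, the configuration thus follows the walk of Lemma 1 on a graph with at most $2^n$ vertices. By the previous paragraph, every live configuration is within distance $n$ of one, say $\sigma$, at which a decisive flip is allowed.

Run the dynamics until either a decisive flip occurs, or $\sigma$ is reached and one further flip is made. This trial has mean duration at most $2n2^n+2\le3n2^n$. It ends in a decisive flip with probability at least $1/(2n)$, because the total flip rate is at most $n$. Otherwise the configuration is still live and we start a new trial. The mean wait for a decisive flip is hence at most $6n^22^n$.

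At most $4n$ links touch $C$, and each energy-lowering flip reduces the number of unsatisfied ones. So there are at most $4n+1\le5n$ decisive flips up to time $\rho$, and $E\rho\le M_n$ from every live configuration. Markov's inequality gives $\Pr(\rho>2M_n)\le1/2$. Iterating this bound proves Eqn. (10). ∎

Suppose now that the bonds and initial spins determine such a set $C$, with

$$\Pr(|C|\ge n)\le Ke^{-\gamma n}\quad\text{for all }n.\tag{11}$$

Then $r(t)\le Ke^{-\gamma n}+2^{1-t/(2M_n)}$. For $n=\lfloor(1-\eta)\log_2t\rfloor$ with $0<\eta<1$, the second term decays faster than any power of $t$. Letting $\eta\to0$, we find

$$\theta_-\ge\gamma/\ln2.\tag{12}$$

For $p<1/2$ we can take $C$ to be the percolation cluster of $o$. At $p=1/2$ that cluster does not satisfy Eqn. (11), but spins frozen from the outset cut it into pieces which do. The idea is that of Aizenman and Grimmett [13], and we implement it by Wierman's substitution method [14].

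**Lemma 4.** *Let $\delta=2^{-50}$. For all $p\le\frac12+\delta$ there is a set $C$ as in Lemma 3 which satisfies Eqn. (11), with constants $K$ and $\gamma>0$ independent of $p$.*

*Proof.* Put $p_0=\frac12-\delta$. The percolation threshold is $1/2$, and below it the cluster size has an exponential tail [15]. So the cluster $C_0$ of $o$ at concentration $p_0$ satisfies Eqn. (11). This settles all $p\le p_0$, and we may assume that $|p-\frac12|\le\delta$.

Place $o$ at the origin. Cover the lattice by the tiles $\{x:|x-c|_1\le3\}$, with centres $c=(3a,3b)$ and $a+b$ odd. Each tile has 36 bonds, 13 interior sites, and 12 *rim* sites at distance 3 from its centre. Every bond lies in exactly one tile. Different tiles share only rim sites, and $o$ is a rim site.

The *ring* of a tile consists of the eight sites with $|x-c|_\infty=1$. Call it *locked* if its eight bonds are links, each of its sites has at most one further link, and its initial spins agree. A locked ring is frozen. Delete the sites of all locked rings, and let $C$ be the cluster of $o$ in what remains. This set meets the condition of Lemma 3.

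The links of a tile partition its rim into connected classes. Write $\Pi$ for this partition before the deletion and $\Pi'$ for the partition after it. Then $\Pi'$ refines $\Pi$, and different tiles are independent.

Consider two patterns, in coordinates centred on the tile. In both the ring is locked, and the only other links are those listed and their rotations by multiples of $90^\circ$:

- Pattern 1: $(1,0)$–$(2,0)$, $(2,0)$–$(3,0)$, $(2,0)$–$(2,1)$ and $(1,1)$–$(1,2)$.
- Pattern 2: $(1,0)$–$(2,0)$, $(2,0)$–$(3,0)$ and $(1,1)$–$(2,1)$.

At $p=1/2$ each pattern has probability $2^{-36}\cdot2^{-7}=2^{-43}$. Let $\pi$ be the partition whose only non-singleton classes are $\{(3,0),(2,1)\}$ and its three rotations. In Pattern 1, $\Pi$ has a single class and $\Pi'=\pi$. In Pattern 2, $\Pi$ is coarser than $\pi$ and $\Pi'$ consists of singletons.

Let $U$ be a family of partitions which is closed under coarsening, and which is neither empty nor the family of all partitions. It contains the one-class partition and not the partition into singletons. The event $\{\Pi\in U,\ \Pi'\notin U\}$ then contains Pattern 1 if $\pi\notin U$, and Pattern 2 if $\pi\in U$.

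Changing the concentration by at most $\delta$ changes the probability of any event in a tile by at most $36\delta$. Since $72\delta<2^{-43}$,

$$\begin{aligned}\Pr\nolimits_p(\Pi'\in U)&\le\Pr\nolimits_{1/2}(\Pi'\in U)+36\delta\\&\le\Pr\nolimits_{1/2}(\Pi\in U)-2^{-43}+36\delta\ \le\ \Pr\nolimits_{p_0}(\Pi\in U).\end{aligned}\tag{13}$$

Strassen's theorem [16] states that two laws on a finite partially ordered set admit an ordered coupling if they are ordered on every increasing set. We may therefore couple the two models, independently in each tile, so that $\Pi'$ at concentration $p$ refines $\Pi$ at concentration $p_0$.

Under this coupling every rim site of $C$ lies in $C_0$. Every other site of $C$ is interior to a tile containing a rim site of $C$, and a rim site belongs to at most four tiles. Hence $|C|\le53|C_0|$, which gives Eqn. (11). ∎

*Proof of (b).* Lemma 4 and Eqn. (12) give $\theta_-\ge\theta_0$. For the other bound we may assume $p<1/8$. Let $C$ be the whole cluster of $o$, and explore it one bond at a time. If $|C|\ge n$, then at least $n-1$ of the first $3n$ tests find a link. Thus

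$$\Pr(|C|\ge n)\le\binom{3n}{n-1}p^{n-1}\le(8p)^n/p,$$

and Eqn. (12) applies with $\gamma=\ln(1/8p)$. ∎

Finally, we consider weak dilution. The comb is now improbable, because it needs many absent bonds. We replace each tooth by a large undiluted square, and we let coarsening build the frozen sets.

For this we use Theorem 3 of Camia, De Santis and Newman [17]. It states that, in the pure model, for every fixed square $B$,

$$\liminf_{s\to\infty}\Pr(B\text{ is all plus at time }s)\ge1/4.\tag{14}$$

*Proof of (c).* Fix an integer $\ell\ge2$, and call a $2\times\ell$ or $\ell\times2$ rectangle a *block*. By Eqn. (14) there is a time $s$ at which, in the pure model, any given block is all plus with probability greater than $1/5$.

For a block $A$, let $A^R$ be the set of sites within sup-distance $R$ of $A$. Run the pure dynamics in $A^R$, using the actual initial spins and marks there and holding all outside spins at $-1$. Let $E_A$ be the event that $A$ is then all plus at time $s$.

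As $R\to\infty$, $\Pr(E_A)$ tends to its infinite-lattice value. We can therefore fix $R\ge4$ with $\Pr(E_A)\ge1/5$. If all bonds touching $A^R$ are links, then by monotonicity $E_A$ implies that $A$ is all plus at time $s$ in the diluted model as well. Note that $s$ and $R$ depend only on $\ell$.

Let $w\ge4R+\ell+1$ and $D=w+3R$. A *cell* consists of the square $[1,w]^2$, the wire $[w+1,D]\times\{1\}$, and four ladders:

$$\text{plus ladders:}\quad[-1,0]\times[2,w],\qquad[1,w]\times[w+1,w+2];$$
$$\text{minus ladders:}\quad[w+1,w+2]\times[2,w],\qquad[1,w]\times[-1,0].$$

Take $n$ cells, translated by $(jD,0)$ for $0\le j<n$. Put $o=(nD,1)$, and let $Q$ be the union of the squares and wires, without $o$. Let $F^+$ and $F^-$ be the unions of the plus and of the minus ladders. The following bonds are absent:

- both vertical bonds at every wire site;
- for each ladder, the four bonds which would prolong it lengthwise;
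- the left and lower bonds at $(1,1)$, and the right bond at $o$.

All other bonds touching $[-R-1,nD]\times[-R-1,w+R+2]$ are links. Up to terms independent of $n$, this prescribes at most $(6R+16)n$ absent bonds and at most $12w^2n$ links.

Each ladder site has at least two links inside its ladder and at most one outside, so $F^\pm$ are self-supporting. Orient the links downwards and to the right. The wire sites in $Q$ and the site $(1,1)$ have one incoming and one outgoing link, and all other sites of $Q$ have two of each. Links enter $Q$ from the plus ladders, and they leave it to the minus ladders or to $o$. From any site of $Q$ we reach $z=(nD-1,1)$ by moving down to row 1 and then right. So this is a trap.

Any choice of a Young diagram in the upper left corner of rows $2,\dots,w$ of each square gives an ideal. Hence

$$Z\ge\binom{2w-1}{w}^n\ge2^{(w-1)n},\qquad|Q|\le nDw.\tag{15}$$

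It remains to give the ladders the right signs at time $s$. The *core* of a ladder is what is left after removing $2R$ rungs from each end. Cover the core by at most $w/\ell+1$ blocks lying inside it.

For a plus ladder, require $E_A$ for each of these blocks. Require also that each of the $8R$ sites outside the core starts at $+1$ and has no lowering mark in $[0,s]$. By the Harris inequality, these requirements hold together with probability at least

$$5^{-(w/\ell+1)}\,(e^{-s}/2)^{8R}.\tag{16}$$

For a minus ladder use the spin-reversed event. Require lastly that $o$ starts at $-1$ and has no raising mark in $[0,s]$, which has probability $e^{-s}/2$.

In the first cell, the $R$-neighbourhoods of the four cores are

$$[-1-R,R]\times[2+R,w-R],\qquad[1+R,w-R]\times[w+1-R,w+2+R],$$
$$[w+1-R,w+2+R]\times[2+R,w-R],\qquad[1+R,w-R]\times[-1-R,R].$$

Since $R\ge4$, these sets and their translates are pairwise disjoint. None of them meets another ladder, the site $o$, or an endpoint of an absent bond. The events for the $4n$ ladders and for $o$ are therefore independent of one another, and they do not involve the bonds. Together with the prescribed bonds, they imply the hypotheses of Lemma 2.

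For $t\le2^{(w-1)n}$ we conclude that $r(t)\ge c\,e^{-\alpha n}/n$, where $c>0$ does not depend on $n$ and

$$\alpha=12w^2\ln\frac1p+(6R+16)\ln\frac1{1-p}+4\Big(\frac w\ell+1\Big)\ln5+32R(s+\ln2).\tag{17}$$

Thus $\theta_+\le\alpha/[(w-1)\ln2]$.

Now take $w=\lceil(1-p)^{-1/2}\rceil$ and let $p\to1$ with $\ell$ fixed. The first and last terms of Eqn. (17) stay bounded, and the second is $O(\ln w)$. Therefore

$$\limsup_{p\to1}\theta_+(p)\le\frac{4\ln5}{\ell\ln2}.$$

As $\ell$ is arbitrary, the limit is zero. ∎

We add two remarks on the updating rule. First, zero-energy flips are essential. Suppose that they are forbidden and that $p\le\frac12+\delta$. The set $C$ of Lemma 4 then undergoes at most $4|C|$ flips, at total rate at least 1 until the last of them. So $r(t)$ is at most $Ke^{-\gamma n}$ plus the probability that a sum of $4n$ independent unit exponentials exceeds $t$. For $n=\lfloor t/8\rfloor$, both terms are exponentially small in $t$.

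Second, the failure of Eqn. (2) is not an effect of continuous time. Suppose that the sites are swept in a fixed order. In the comb, condition also on the initial plus sites of $Q$ forming an ideal, which has probability at least $2^{-kn}$. That ideal is uniformly distributed, and with $o$ held at $-1$ every single-site update preserves the uniform law. Hence $o$ flips within $t$ sweeps with probability at most $t/Z$. It does flip eventually, since $|Q|+1$ consecutive sweeps in which all ties are resolved upwards suffice. Taking the least $n$ with $k^n\ge2t$ again gives a power-law lower bound.

In summary, the residual persistence of the diluted $2d$ Ising ferromagnet lies between two inverse powers of time for all $0<p\le1/2$, the range simulated in [4]. The exponential law fitted there can only describe a finite window of time. The model has blocking at every $0<p<1$, since an isolated pair of equal spins is frozen. Blocking therefore does not imply exponential decay, which answers the question raised in [4]. Indeed, the bound (9) comes entirely from finite clusters in which every spin flips finitely often.

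The exponents diverge at strong dilution and vanish at weak dilution. In particular, they do not approach the value measured for the pure model. This agrees qualitatively with the fast and slow decays seen in [4] and [5], although we have not analysed those intermediate regimes. We have not proved that $\theta_-=\theta_+$, nor that $\theta_->0$ for $p>\frac12+2^{-50}$.

**TABLES**

Table 1

| $p$ | lower bound on $\theta_-$ | upper bound on $\theta_+$ |
|---|---|---|
| 0.01 | 3.6 | 26.6 |
| 0.1 | 0.3 | 14.1 |
| 0.2 | $\theta_0$ | 10.7 |
| 0.3 | $\theta_0$ | 8.9 |
| 0.4 | $\theta_0$ | 7.9 |
| 0.5 | $\theta_0$ | 7.4 |

Bounds from Eqn. (7), rounded down, and from Eqn. (6) with $k=6$, rounded up.
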